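\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{teo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newtheorem{exa}{Example}
\newcommand{\gp}{\mathbb{P}}
\newcommand{\gf}{\mathbb{F}}
\newcommand{\bb}{\bar{\beta}}
\newcommand{\Pic}{\operatorname{Pic}}

\title[Divisorial valuations dominate all rational surfaces]{Surfaces given by divisorial valuations dominate all rational surfaces: the exact threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\nu$ be a divisorial valuation of the projective plane over an algebraically closed field, and let $X_\nu$ be the surface obtained by blowing up its centers. Let $\delta(\nu)$ be the last maximal contact value of $\nu$ minus the square of the value of its tangent line. Galindo and Monserrat proved that the cone of curves of $X_\nu$ is regular when $\delta(\nu)\le 0$. We prove that every smooth projective rational surface is a contraction of some $X_\nu$ with $\delta(\nu)=3$, and that $3$ is the least integer with this property. Every such surface is also a contraction of the blow-up at one point of a Mori dream surface $X_\nu$ with regular cone of curves. In particular, the bounded negativity conjecture for rational surfaces reduces to either of these two classes.
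\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the class of surfaces $X_\nu$ obtained from the projective plane by blowing up a single chain of infinitely near points, the centers of a divisorial valuation $\nu$. We show that these surfaces dominate all rational surfaces, and we find the exact value of a natural invariant of $\nu$ at which this starts to happen.

Throughout, $k$ is an algebraically closed field of any characteristic, and surfaces are smooth, projective and rational. We say that $Y$ \emph{dominates} $X$ if there is a birational morphism $Y\to X$. Write $d$ for the value of $\nu$ on its tangent line $L$ and $\bb_{g+1}$ for its last maximal contact value. The \emph{defect} of $\nu$ is the integer
\[
\delta(\nu):=\bb_{g+1}-d^2 .
\]

Campillo, Piltant and Reguera \cite{CPR} described the cones of the surfaces attached to curves with one place at infinity. Galindo and Monserrat \cite{GM} then proved that $\delta(\nu)\le0$ exactly when $\nu$ is non-positive on the regular functions of $\gp^2\setminus L$, and that the cone of curves of $X_\nu$ is regular in that case. Later work treats valuations of Hirzebruch surfaces \cite{GMM} and further blow-ups attached to pencils at infinity \cite{GMMP2}, where the cone of curves is still polyhedral. For arbitrary $\nu$, the self-intersection of a curve on $X_\nu$ is bounded in terms of its degree in \cite{GMMP1}. The recent proof of Nagata's conjecture determines the nef cone of a very general weighted blow-up of $\gp^2$ whose ratio of weights exceeds nine \cite{OAI,Tev}.

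It is natural to ask how far beyond the inequality $\delta(\nu)\le 0$ a theory of cones and Cox rings for all valuations can reach. Our main result, Theorem \ref{main}, gives a sharp answer. \emph{Every rational surface is dominated by some $X_\nu$ with $\delta(\nu)=3$.} The dual graph of $\nu$ can be chosen to depend only on the number of blow-ups of the plane needed to dominate the given surface. Removing the last center of $\nu$ leaves a Mori dream surface, and removing the last three leaves a surface with regular cone of curves. On the other hand, if $\delta(\nu)\le2$ then $X_\nu$ has only finitely many rulings, so it does not even dominate a general rational elliptic surface.

If we allow one center outside the chain, a single blow-up suffices. By Theorem \ref{onepoint}, every rational surface is dominated by the blow-up at one point of a surface $X_\nu$ with regular cone of curves and big anticanonical class. The closest earlier results we know say that the blow-up of a toric surface at one point can have a non-finitely generated Cox ring \cite{GK} or a non-polyhedral cone of curves \cite{CLTU}. Here the nef cone and the Cox ring of every rational surface appear after one blow-up.

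These are reduction theorems. We do not classify Mori dream rational surfaces, and we do not settle the bounded negativity conjecture \cite{BHK} in characteristic zero. What we prove is that describing nef cones, Cox rings or negative curves for valuations of defect three is already as hard as doing so for all rational surfaces (Corollaries \ref{faces} and \ref{bnc}).

The proofs use classical tools. The configuration in Lemma \ref{graft} is the resolution of a triangular automorphism of the affine plane, as in geometric proofs of Jung's theorem \cite{Lamy}. Lemma \ref{distinct} is Noether's use of quadratic transformations, and its qualitative form also appears in \cite{Rou}. The numbers $D_i^2$ and $A_i$ below are, up to normalization, the skewness and thinness of Favre and Jonsson \cite{FJ}; see also \cite{Bor}.

Section \ref{two} fixes notation, dominates any rational surface by a chain of blow-ups inside one fiber of a ruling, and proves Theorem \ref{onepoint}. Section \ref{three} proves Theorem \ref{main} and its consequences.

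\section{Domination by chains of infinitely near points}\label{two}

\subsection{Plane divisorial valuations}

A divisorial valuation $\nu$ centered at a closed point $p_1\in\gp^2$ corresponds to a sequence
\[
X_\nu=X_m\longrightarrow X_{m-1}\longrightarrow\cdots\longrightarrow X_0=\gp^2,
\]
where $X_i\to X_{i-1}$ is the blow-up of a point $p_i$, with exceptional curve $E_i$, and $p_{i+1}\in E_i$. A center $p_i$ is \emph{free} if it lies on at most one exceptional curve. We use the same letter for a curve and for its strict transforms and images. Total transforms are written $E_i^*$, and $H$ is the pull-back of the class of a line.

The \emph{tangent line} $L$ of $\nu$ is the line through $p_1$ and $p_2$ (any line through $p_1$ if $m=1$). Put $E_0:=L$. The curves $E_0,\dots,E_m$ form a divisor with simple normal crossings, which we call the \emph{boundary}, and their classes are a basis of $\Pic(X_\nu)$. Let $D_0=H,D_1,\dots,D_m$ be the dual basis for the intersection form. Each $D_i$ is pulled back from $X_i$. If $\mu_i$ is the value of $\nu$ on the maximal ideal of $p_i$, then
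\[
D_m=dH-\sum_{i=1}^m\mu_iE_i^*,\qquad \bb_{g+1}=\sum_{i=1}^m\mu_i^2,\qquad \delta(\nu)=-D_m^2 .
\]
Intersecting with the boundary components shows that
\begin{equation}\label{rec}
D_i=\begin{cases}
D_{i-1}-E_i^* & \text{if $E_{i-1}$ is the only boundary component through $p_i$},\\
D_j+D_l-E_i^* & \text{if } p_i=E_j\cap E_l .
\end{cases}
\end{equation}

\subsection{Cones, Cox rings and rulings}

We write $NE(X)$ for the cone of curves of a surface $X$ and $\mathcal P(X)$ for its nef cone. The characteristic cone $\tilde{\mathcal P}(X)$ is spanned by the base point free classes. The Cox ring is $\mathrm{Cox}(X)=\bigoplus_{D\in\Pic(X)}H^0(X,D)$, and $X$ is a \emph{Mori dream surface} if this ring is finitely generated. A cone is \emph{regular} if it is spanned by a basis of $\Pic(X)$. We use two published results.
\begin{itemize}
\item[(GM)] If $\delta(\nu)\le0$, then $NE(X_\nu)$ is spanned by $E_0,\dots,E_m$. Hence it is regular and $D_0,\dots,D_m$ are nef \cite[Theorem 1 and its proof]{GM}.
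\item[(TVV)] A rational surface with big anticanonical class is a Mori dream surface \cite{TVV}.
\end{itemize}

A \emph{ruling} is a morphism to $\gp^1$ with general fiber $\gp^1$, taken up to automorphisms of the base. Its fiber class $N$ is nef and satisfies $N^2=0$ and $K\cdot N=-2$. The ray spanned by $N$ determines the ruling.

Let $G_0$ be a fiber of a ruling of a Hirzebruch surface $S=S_0$. A \emph{transversal chain} of length $\ell$ starting on $G_0$ is a sequence of infinitely near points $z_1,\dots,z_\ell$, with exceptional curves $G_1,\dots,G_\ell$, such that
\[
z_1\in G_0\qquad\text{and}\qquad z_{i+1}\in G_i\setminus G_{i-1}.
\]
After $z_1,\dots,z_i$ are blown up, the fiber is the reduced chain $G_0+\dots+G_i$. Contracting $G_0,\dots,G_{i-1}$ in this order gives a Hirzebruch surface $S_i$ with fiber $G_i$. It is the elementary transform of $S_{i-1}$ at $z_i$. The continuations of $z_1,\dots,z_i$ are exactly the transversal chains on $S_i$ that start on $G_i$ away from the point $G_i\cap G_{i-1}$.

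\subsection{The construction}

Every rational surface is dominated by a blow-up of the plane. So for the rest of the paper we fix $n\ge1$ and a surface $X$ dominated by a blow-up of $\gp^2$ at $n$ points, possibly infinitely near.

\begin{lem}\label{distinct}
The surface $X$ is dominated by a blow-up of $\gp^2$ at $3n$ distinct points.
\end{lem}

\begin{proof}
Suppose that some center is infinitely near to a center $p\in\gp^2$. Blow up two general points $a,b$. On the blow-up of $p,a,b$, the lines $pa$, $pb$, $ab$ contain none of the other centers. Contracting them gives a new plane. Over it there are two more centers than before. The three contracted lines give proper centers with no center infinitely near to them, and the centers on the exceptional curve of $p$ have become proper. Thus the number of non-proper centers has dropped. After at most $n-1$ steps we have at most $3n-2$ distinct points, and we add further points to reach $3n$.
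\end{proof}

Let $\nu$ be a divisorial valuation, $M$ a line through $p_1$, and $e\ge2$. An \emph{$e$-sequence on $M$} is a sequence of points $q_1,\dots,q_{2e-1}$, with exceptional curves $F_1,\dots,F_{2e-1}$, such that:
\begin{itemize}
\item $q_1\in M\setminus\{p_1\}$ and $q_2=F_1\cap M$;
\item $q_i=F_1\cap F_{i-1}$ for $3\le i\le e$;
\item for $i>e$, the point $q_i$ lies on $F_{i-1}$ and on none of $M,F_1,\dots,F_{i-2}$.
\end{itemize}

\begin{lem}\label{graft}
The blow-up $Y$ of $X_\nu$ at an $e$-sequence on $M$ is the surface $X_{\nu'}$ of a divisorial valuation $\nu'$ of another plane. Its exceptional curves, in order of creation, are
\[
F_1,\ F_{2e-2},\ \dots,\ F_2,\ M,\ E_1,\ \dots,\ E_m,
\]
and its tangent line is $L'=F_{2e-1}$. Moreover:
\begin{itemize}
\item[(a)] Let $e=2$. The isomorphism $\gp^2\setminus M\to\gp^2\setminus L'$ between the two planes takes lines through $q_1$ to lines through the first center of $\nu'$. The third center of $\nu'$ is not on $L'$. If all centers of $\nu$ are free and $M$ contains none of them except $p_1$, then all centers of $\nu'$ are free.
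\item[(b)] If $M$ is the tangent line of $\nu$, then the last dual class of $\nu'$ is the pull-back of $D_m$. Also $\delta(\nu')=\delta(\nu)$ and $\nu'(L')=ed$.
\end{itemize}
\end{lem}

\begin{proof}
Let $T$ be the blow-up of $\gp^2$ at the $e$-sequence alone. On $T$, the curves $M,F_2,F_3,\dots,F_{2e-1}$ form a chain with self-intersections $-1,-2,\dots,-2,-1$. The curve $F_1$ has self-intersection $-e$ and meets only $F_e$.

Contract $M,F_2,\dots,F_{2e-2}$ in this order. Each of the last $e-1$ contractions raises $F_1^2$ by one, so $F_1$ becomes a $(-1)$-curve, and we contract it too. The result has Picard number one, so it is a plane. The image of $F_{2e-1}$ has self-intersection $1$, so it is a line, and it passes through the first two centers. Each curve except the last was contracted to a point of the next one. Thus $T$ is obtained from the new plane by one chain of blow-ups whose last exceptional curve is $M$. Since $p_1\in M$, the centers of $\nu$ continue this chain. This proves the first assertion.

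(a) On $T$, both pencils of lines are given by $|M+F_2+F_3|$. The third center of $\nu'$ is the image of $M$. As $M$ meets neither $F_1$ nor $F_3$ on $T$, this center is free and not on $L'$. The next center, $p_1$, is free because $p_1\neq q_1$. The later ones are free because they are free for $\nu$ and do not lie on $M$.

(b) The boundary of $X_{\nu'}$ consists of $M$, the $F_i$ and $E_1,\dots,E_m$. The pull-back of $D_m$ has degree $1$ on $E_m$ and degree $0$ on the other components. So it is the last dual class of $\nu'$, and the defects agree.

Let $H'$ be the class of a line of the new plane. The total transform of $M$ on $T$ is
\[
M+F_1+2F_2+\dots+eF_e+e(F_{e+1}+\dots+F_{2e-1}),
\]
so $H\cdot H'=e$. Therefore $H'-eH$ is a combination of the $F_i$, and $\nu'(L')=D_m\cdot H'=ed$.
\end{proof}

\begin{lem}\label{chain}
The surface $X$ is dominated by some $X_\nu$ with $18n-5$ centers, all of them free, and with $p_3\notin L$. It is also dominated by the blow-up of $\gf_0$ at a transversal chain of length $18n$.
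\end{lem}

\begin{proof}
Take points $x_1,\dots,x_r$ as in Lemma \ref{distinct}, with $r=3n$. For $j=1,\dots,r$ we construct a valuation $\nu_j$ with $6j-5$ centers, all free, and distinct points $x_{j+1},\dots,x_r$ of its plane, different from its first center. We require that the blow-up of $X_{\nu_j}$ at these points dominate $X$. For $\nu_1$ we take the valuation whose only center is $x_1$.

Let $j<r$, and let $p_1$ be the first center of $\nu_j$. Choose a point $q$ outside the tangent line of $\nu_j$ and outside all lines joining two of $p_1,x_{j+1},\dots,x_r$. Apply Lemma \ref{graft}(a) with $M=p_1q$ and $q_1=q$. We get a valuation $\nu'$ with free centers; call its first center $p_1'$. None of $x_{j+1},\dots,x_r$ lies on $M$. So they become points outside the tangent line of $\nu'$, and they lie on pairwise different lines through $p'_1$.

Apply Lemma \ref{graft}(a) again, now to $\nu'$, with $M=p_1'x_{j+1}$ and $q_1=x_{j+1}$. This blows up $x_{j+1}$ and is an isomorphism near $x_{j+2},\dots,x_r$. The result is $\nu_{j+1}$. The valuation $\nu=\nu_r$ proves the first assertion.

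For this $\nu$, the points $p_2,\dots,p_m$ form a transversal chain on $X_1=\gf_1$ starting on the fiber $L$. Blow up a point of $L\setminus E_1$ on $X_1$ and contract $L$. This gives $\gf_0$. The image of $L$, followed by $p_2,\dots,p_m$, is a transversal chain on $\gf_0$ whose blow-up dominates $X_\nu$. We prolong it by five points.
\end{proof}

The next lemma places this chain inside any fiber that has enough room.

\begin{lem}\label{insert}
Let $G_0$ be a fiber of $\gf_a$, let $\Sigma\subset G_0$ be finite, and let $\ell\ge a+18n$. There is a transversal chain of length $\ell$, starting on $G_0\setminus\Sigma$, whose blow-up dominates $X$.
\end{lem}

\begin{proof}
For $b\ge1$, the elementary transform of $\gf_b$ at a point outside the negative section is $\gf_{b-1}$. Each step excludes only finitely many points of a fiber. So there is a transversal chain $z_1,\dots,z_a$ starting outside $\Sigma$ with $S_a\cong\gf_0$.

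The automorphisms of $\gf_0$ that preserve the ruling act transitively on its points. Use one to move the chain of Lemma \ref{chain} so that it starts on $G_a\setminus G_{a-1}$, or on $G_0\setminus\Sigma$ if $a=0$. It then continues $z_1,\dots,z_a$. The blow-up of the combined chain dominates the blow-up of $S_a$ at the second chain, and hence dominates $X$. Finally, prolong the chain to length $\ell$.
\end{proof}

\begin{teo}\label{onepoint}
For every $e\ge18n$ there are a divisorial valuation $\nu$ and a point $x\in\gp^2\setminus L$ such that:
\begin{itemize}
\item[(a)] $\nu$ has $3e-1$ centers, all free, and exactly the first $e$ lie on $L$;
\item[(b)] $NE(X_\nu)$ is regular, $-K_{X_\nu}$ is big and $\mathrm{Cox}(X_\nu)$ is finitely generated;
\item[(c)] the blow-up of $X_\nu$ at $x$ dominates $X$.
\end{itemize}
\end{teo}

\begin{proof}
Take a line $L$, a point $p_1\in L$ and a point $x\notin L$. Let $p_1,\dots,p_e$ be the first $e$ infinitely near points of $L$ at $p_1$. They form a transversal chain on the blow-up $\gf_1$ of $x$, starting on the fiber $xp_1$. After they are blown up, $L$ is a section of self-intersection $1-e$ which meets that fiber only in $E_e$. Hence $S_e\cong\gf_{e-1}$.

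Since $2e-1\ge(e-1)+18n$, Lemma \ref{insert} gives a continuation by $2e-1$ points, starting on $E_e\setminus(L\cup E_{e-1})$, whose blow-up dominates $X$. These $3e-1$ points are the centers of a valuation $\nu$ satisfying (a) and (c).

Here $d=e$ and $\bb_{g+1}=3e-1\le e^2$, so $NE(X_\nu)$ is regular by (GM). We have $D_i=\min(i,e)H-E_1^*-\dots-E_i^*$ for $i\ge1$. By duality,
\[
-K_{X_\nu}=3L+\sum_{i=1}^{3e-1}\bigl(3\min(i,e)-i\bigr)E_i .
\]
All coefficients are positive, so this divisor has the same support as the total transform of $L$. It is therefore big, and (TVV) applies.
\end{proof}

\section{The threshold and its consequences for cones and Cox rings}\label{three}

We first build a ruling for which a boundary curve is a trisection. Following a trisection, instead of a section, makes the invariant of the Hirzebruch surface grow slowly. This leaves room for Lemma \ref{insert} in the last $e-1$ points of an $e$-sequence.

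Use coordinates $(x:y:z)$, and set $L=\{z=0\}$, $p_1=(1:0:0)$ and $q_1=(0:1:0)$. Put $u=y/x$ and $v=z/x$. Let $\nu_0$ be the valuation whose centers are the first seven infinitely near points of the smooth germ $v=u^2+u^5$. Its tangent line is $L$, and
\[
\delta(\nu_0)=7-2^2=3.
\]
Let $W$ be the blow-up of $X_{\nu_0}$ at $q_1$, with exceptional curve $F_1$.

\begin{lem}\label{trisection}
There is a birational morphism from $W$ onto a Hirzebruch surface $S$ which is an isomorphism near the point $F_1\cap L$. On $S$, the curve $L$ is a fiber of a ruling, $F_1\cdot L=3$ and $F_1^2=6$.
\end{lem}

\begin{proof}
For $\lambda\in k$ consider the cubic
\[
C_\lambda:\quad (x+\lambda z)(xz-y^2)=yz^2 .
\]
It is irreducible. Indeed, it does not contain $L$, and its affine equation $(x+\lambda)y^2+y-x(x+\lambda)$ has no non-constant factor in $k[x]$. So a factorization would have the form $((x+\lambda)y+A)(y+B)$ with $A,B\in k[x]$ nonzero. Then $A+(x+\lambda)B=1$ gives $\deg A=\deg B+1$, which contradicts $\deg AB=2$.

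The cubic is smooth at $q_1$. At $p_1$ its equation is $(1+\lambda v)(v-u^2)=uv^2$, so it is the smooth germ $v=u^2+u^5+O(u^7)$. Thus its strict transform belongs to $|-K_W|$. Since $K_W^2=1$, the class $-K_W$ is nef.

A curve $C$ with $K_W\cdot C=0$ is a component of any member of this anticanonical pencil that meets it. That member is not one of the $C_\lambda$. The remaining member is supported on $L$, the exceptional curves and the conic $xz=y^2$. The conic passes through exactly five of the eight centers, so it is a $(-1)$-curve. Hence the curves with $K_W\cdot C=0$ are the $(-2)$-curves $L,E_1,\dots,E_6$. Their span is negative definite by the Hodge index theorem.

Consider the class
\[
\gamma=5H-2(E_1^*+\dots+E_6^*)-E_7^*-F_1 .
\]
It satisfies $\gamma^2=K_W\cdot\gamma=-1$, so it is effective by Riemann--Roch. It has degree $1$ on $E_6$ and on $F_1$, and degree $0$ on $L,E_1,\dots,E_5$. As $-K_W$ is nef, we can write $\gamma=\Gamma+V$, where $\Gamma$ is an irreducible curve with $K_W\cdot\Gamma=-1$ and $V$ is an effective combination of $L,E_1,\dots,E_6$. By adjunction,
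\[
-1\le\Gamma^2=-1-2\gamma\cdot V+V^2\le -1+V^2 .
\]
So $V=0$, and $\Gamma$ is a $(-1)$-curve of class $\gamma$.

The curves $\Gamma,E_6,E_5,E_4,E_3,E_2$ form a chain, and each of $E_1$ and $L$ meets it only in $E_2$. Contract this chain starting from $\Gamma$, and then contract $E_1$. The resulting surface $S$ has Picard number two and contains $L$ as a smooth rational curve with $L^2=0$. So $S$ is a Hirzebruch surface with fiber $L$. The point $F_1\cap L$ lies on none of the contracted curves.

Each of the seven curves has intersection number $1$ with $F_1$ when it is contracted, and the last two also have intersection number $1$ with $L$. So on $S$ we have $F_1^2=-1+7=6$ and $F_1\cdot L=1+2=3$.
\end{proof}

The next lemma gives the obstruction below defect three.

\begin{lem}\label{small}
If $\delta(\nu)\le2$, then $X_\nu$ has finitely many rulings. If $\delta(\nu)\in\{1,2\}$ and $s=m-\delta(\nu)$, then $D_s^2=0$. If moreover $K\cdot D_s<0$, then $-K$ is big. Here $K=K_{X_\nu}$.
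\end{lem}

\begin{proof}
Let $N$ be the fiber class of a ruling. Then $N=\sum a_iD_i$ with integers $a_i=N\cdot E_i\ge0$. Suppose that all the $D_i$ with $a_i>0$ are nef. Then $N^2=0$ makes them isotropic and pairwise orthogonal, hence proportional by the Hodge index theorem. So $N$ is a multiple of a single $D_i$, and there are finitely many rulings of this kind. By (GM), this settles the case $\delta(\nu)\le0$.

Now let $\delta(\nu)\in\{1,2\}$. Let $t$ be the last index for which $p_t$ lies on only one boundary component. That component is $E_{t-1}$, and all later centers are nodes of the boundary. So $\nu$ is monomial in local coordinates $(\xi,\eta)$ at $p_t$ with $E_{t-1}=\{\xi=0\}$. The weights $b=\nu(\xi)$ and $a=\nu(\eta)$ are coprime, and $1\le a\le b$. The push-forward of $D_m$ to $X_{t-1}$ is $bD_{t-1}$, and Euclid's algorithm gives $\sum_{i\ge t}\mu_i^2=ab$. Therefore
\[
\delta(\nu)=b\,(a-bD_{t-1}^2).
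\]
If $b=1$, then $t=m$ and $D_{m-1}^2=1-\delta(\nu)$; when this number is $-1$, we apply the same formula to $X_{m-1}$. Otherwise $b=\delta(\nu)=2$, $a=1$, $t=m-1$ and $D_{m-2}^2=0$. In every case $F:=D_s$ has $F^2=0$, and \eqref{rec} gives
\[
D_{s+1}=F-E_{s+1}^*,\qquad D_{s+2}=\epsilon F-E_{s+1}^*-E_{s+2}^*\quad\text{with }\epsilon\in\{1,2\}.
\]
Terms with index $s+2$ are omitted when $m=s+1$. By (GM) for $X_s$, the classes $D_0,\dots,D_s$ are nef.

\emph{Suppose first that $K\cdot F\ge0$.} Then $K+F$ is effective by Riemann--Roch. Write
\[
N=N'+\tau F-\alpha E_{s+1}^*-\alpha' E_{s+2}^*,\qquad N'=\sum_{i<s}a_iD_i,
\]
where $\tau\ge\alpha\ge\alpha'\ge0$. The class $N'$ is nef, so $h:=N'\cdot F\ge0$ and $K\cdot N'\ge-h$. If $\alpha>0$, then
\[
0=N^2\ge2\tau h-\alpha^2-\alpha'^2\ge\alpha(2h-\alpha-\alpha'),
\]
so $\alpha+\alpha'\ge2h$. This gives
\[
K\cdot N=K\cdot N'+\tau K\cdot F+\alpha+\alpha'\ge h\ge0,
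\]
which contradicts $K\cdot N=-2$. So $\alpha=0$, and $N$ involves only $D_0,\dots,D_s$. By the first paragraph there are finitely many rulings.

\emph{Suppose now that $K\cdot F<0$.} This number is even. So, with $A_i:=1+K\cdot D_i$, we have $A_s<0$. By \eqref{rec}, $A_i=A_{i-1}+1$ if $p_i$ is a smooth point of the boundary, and $A_i=A_j+A_l$ if $p_i=E_j\cap E_l$.

We claim that $A_j<0$ implies $A_i\le0$ for all $i\le j$. This is clear for $j=0$. For $j>0$, let $t\le j$ be the last index for which $p_t$ is a smooth point of the boundary. Each of $A_t,\dots,A_j$ is a non-negative combination of $A_{t-1}$ and $A_{t-1}+1$. Hence $A_{t-1}<0$, and all of them are $\le0$. The claim follows by induction.

Put $c_i:=-K\cdot D_i=1-A_i$. We have shown that $c_i\ge1$ for $i\le s$ and that $c_s\ge2$. So $c_{s+1}=c_s-1\ge1$ and $c_{s+2}=\epsilon c_s-2\ge0$. The equation $\sum a_ic_i=-K\cdot N=2$ leaves finitely many choices for $a_0,\dots,a_{m-1}$. Since $D_m^2\ne0$, the equation $N^2=0$ then leaves at most two choices for $a_m$. So again there are finitely many rulings.

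Finally, $-K=\sum c_iE_i$ is effective, and its support contains $E_0,\dots,E_s$. These curves support the effective divisor $jF+E_s$, because $F=\sum_{i<s}(F\cdot D_i)E_i$. Its square $2j+E_s^2$ is positive for large $j$. Hence $-K$ is big.
\end{proof}

\begin{teo}\label{main}
For an integer $\delta$, the following conditions are equivalent:
\begin{itemize}
\item[(a)] $\delta\ge3$.
\item[(b)] Every rational surface is dominated by some $X_\nu$ with $\delta(\nu)=\delta$.
\item[(c)] Some $X_\nu$ with $\delta(\nu)=\delta$ has infinitely many rulings.
\end{itemize}
More precisely, let $X$ be dominated by a blow-up of $\gp^2$ at $n\ge 1$ points, and let $e\ge27n+2$. Then $X$ is dominated by some $X_\nu$ with
\[
m=2e+6,\qquad d=2e,\qquad\bb_{g+1}=4e^2+3,
\]
whose dual graph depends only on $e$. For this $\nu$, the cone $NE(X_{m-3})$ is regular and $X_{m-1}$ is a Mori dream surface with big anticanonical class.
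\end{teo}

\begin{proof}
We begin with the precise statement. On $W$, blow up $q_2=F_1\cap L$ and then $q_i=F_1\cap F_{i-1}$ for $3\le i\le e$. By Lemma \ref{trisection}, the points $q_2,\dots,q_e$ form a transversal chain on $S$ starting on $L$.

Each of the corresponding $e-1$ elementary transformations is centered at a smooth point of the trisection $F_1$. The blow-up lowers $F_1^2$ by $1$, and the contraction of the old fiber raises it by $2^2$. So on $S_{e-1}\cong\gf_a$ we have
\[
F_1^2=6+3(e-1)=3e+3.
\]
Write $F_1\sim3\sigma+b\phi$, where $\phi$ is a fiber and $\sigma$ is a section with $\sigma^2=-a$. From $F_1\cdot\sigma\ge0$ we get $b\ge3a$, so $F_1^2=6b-9a\ge9a$. Hence $a\le(e+1)/3$. Since $e\ge27n+2$, it follows that
\[
e-1\ge a+18n .
\]

By Lemma \ref{insert} there is a transversal chain $q_{e+1},\dots,q_{2e-1}$ on $S_{e-1}$, starting on $F_e\setminus(F_1\cup F_{e-1})$, whose blow-up dominates $X$. The points $q_1,\dots,q_{2e-1}$ form an $e$-sequence on $L$, and the blow-up of $X_{\nu_0}$ at this sequence dominates $X$. By Lemma \ref{graft}(b), this blow-up is a surface $X_\nu$ with $7+(2e-1)$ centers, $d=2e$ and $\delta(\nu)=\delta(\nu_0)=3$. The configuration of its exceptional curves depends only on $e$.

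The last three centers of $\nu$ are the last three centers of $\nu_0$. Apply Lemma \ref{graft}(b) to the truncations of $\nu_0$ with four and with six centers. It shows that $X_{m-3}$ and $X_{m-1}$ come from valuations of defect $0$ and $2$. It also shows that $D_{m-3}$ is the pull-back of the class $2H-E_1^*-\dots-E_4^*$ of $X_{\nu_0}$, so $K\cdot D_{m-3}=-2$. The last assertion now follows from (GM), Lemma \ref{small} and (TVV).

(a)$\Rightarrow$(b). We have just treated $\delta=3$. By \eqref{rec}, blowing up a general point of the last exceptional curve raises the defect by one.

(b)$\Rightarrow$(c). Rulings pull back under birational morphisms, so we need only one rational surface with infinitely many rulings. Blow up the nine base points of a general pencil of cubics. All fibers of the resulting elliptic fibration are irreducible, so its Mordell--Weil group has rank eight. This group acts by automorphisms and permutes the sections freely, so its image in the automorphism group of $\Pic$ is infinite. The canonical class and the fiber classes of the nine pencils of lines through the base points span $\Pic\otimes\mathbb Q$. Hence one of these nine rulings has an infinite orbit.

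(c)$\Rightarrow$(a) is contained in Lemma \ref{small}.
\end{proof}

\begin{rem}
In Theorem \ref{main}, the ratio $\bb_{g+1}/d^2=1+3/(4e^2)$ tends to $1$ as $e$ grows. So for every $\varepsilon>0$, the valuations with $\bb_{g+1}\le(1+\varepsilon)d^2$ already dominate all rational surfaces.
\end{rem}

\begin{cor}\label{faces}
Let $X$ be any rational surface. There is a valuation $\nu$ of defect three such that:
\begin{itemize}
\item[(a)] $\mathcal P(X)$ is a face of $\mathcal P(X_\nu)$, and $\tilde{\mathcal P}(X)$ is the intersection of that face with $\tilde{\mathcal P}(X_\nu)$;
\item[(b)] $NE(X)$ is a linear image of $NE(X_\nu)$;
\item[(c)] $\mathrm{Cox}(X)$ is the Veronese subring of $\mathrm{Cox}(X_\nu)$ given by a direct summand of $\Pic(X_\nu)$.
\end{itemize}
The same holds with $X_\nu$ replaced by the blow-up at one point of a Mori dream surface with regular cone of curves.
\end{cor}

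\begin{proof}
Let $f:Y\to X$ be the morphism given by Theorem \ref{main} or Theorem \ref{onepoint}. The direct summand $f^*\Pic(X)$ is the orthogonal complement of the curves contracted by $f$. A class $D$ is nef, or base point free, if and only if $f^*D$ is. Moreover $H^0(X,D)=H^0(Y,f^*D)$ and $f_*NE(Y)=NE(X)$.
\end{proof}

A surface has \emph{bounded negativity} if the self-intersections of its integral curves are bounded below.

\begin{cor}\label{bnc}
The following statements about the field $k$ are equivalent:
\begin{itemize}
\item[(a)] Every rational surface has bounded negativity.
\item[(b)] Every $X_\nu$ with $\delta(\nu)=3$ has bounded negativity.
\item[(c)] Every $X_\nu$ whose centers are all free has bounded negativity.
\item[(d)] If $NE(X_\nu)$ is regular and $-K_{X_\nu}$ is big, then the blow-up of $X_\nu$ at any point has bounded negativity.
\end{itemize}
If $k$ has positive characteristic, all four statements are false.
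\end{cor}

\begin{proof}
Taking strict transforms does not increase self-intersection, so bounded negativity passes from a surface to any surface that it dominates. Thus (b), (c) and (d) each imply (a), by Theorem \ref{main}, Lemma \ref{chain} and Theorem \ref{onepoint} respectively. The converses are immediate. Over every algebraically closed field of positive characteristic, Cheng and van Dobben de Bruyn \cite{CD} give a blow-up of the plane without bounded negativity.
\end{proof}

\begin{exa}
Take $n=10$ and $e=272$ in Theorem \ref{main}. We get one dual graph with $550$ vertices, $d=544$ and $\bb_{g+1}=544^2+3$. The valuations with this graph dominate all blow-ups of the plane at ten points. Over $\mathbb C$, the nef cone of the blow-up at ten very general points, whose shape is predicted by the Segre--Harbourne--Gimigliano--Hirschowitz conjecture, is thus a face of $\mathcal P(X_{550})$ for one of these valuations. For the same valuation, $NE(X_{547})$ is regular and $\mathrm{Cox}(X_{549})$ is finitely generated.
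\end{exa}

\end{document}
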